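\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{An optimal source of heralded atom-photon entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A herald at the sending node of a quantum link announces an entangled atom-photon pair and tells the receiver when to expect the photon. A recent experiment reached a heralded in-fiber efficiency of $68\%$ and suppressed detector noise with a 40\,ns gate. Here we determine how far this approach can be taken. For an atom in a lossy cavity we derive the exact maximum of the heralded efficiency within a gate of any duration. The bound holds for every level structure, drive and herald, and extends to multiphoton emission. We then construct pulses with which a two-cavity cascade approaches it arbitrarily closely, while heralding an exact Bell state with a pure photon. This photon can be shorter than both the atomic and the cavity lifetime. The two results fix the largest channel loss at which entanglement survives dark counts. For the published cavity parameters it lies 11 to 14\,dB beyond that of the demonstrated gate, at the price of a lower herald probability.
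\end{abstract}

\maketitle

\noindent Entanglement between a stationary atom and a flying photon is the elementary resource of a quantum network \cite{Kimble}. Two errors limit its reach: the photon is usually lost, and a detector that waits for it eventually fires by itself. A herald at the sending node removes failed attempts and tells the receiver when to open a detector gate. Uphoff \textit{et al.}\ proposed to obtain such a herald from the two-photon cascade of one atom in two crossed cavities \cite{Uphoff}. Chiarella \textit{et al.}\ realized this with a heralded in-fiber efficiency of $68(3)\%$ and a fidelity of $87(2)\%$, and used the herald time to shorten the gate from 400\,ns to 40\,ns \cite{Source}. Huang \textit{et al.}\ have since heralded telecom photons with a fidelity above $91\%$ and a correlation time of 1.4\,ns, but with free-space collection and a heralded detection efficiency of $5\times10^{-4}$ \cite{Huang}.

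A long link needs a high efficiency and a short gate together, and to our knowledge the best combination that a herald allows has not been determined. The limits of unheralded sources are well studied, both for long photons \cite{Gorshkov,Goto} and at finite duration \cite{Vasilev,Utsugi,Tissot,Hughes}. They concern the probability per attempt and do not restrict a rare, heralded subset of the attempts. Berry and Lvovsky showed that conditional measurements in a linear-optical network cannot raise the efficiency of photon sources \cite{Berry}. Their argument does not cover measurements on the nonlinear emitter itself, and it does not address timing.

Here, we solve this problem analytically. We first bound the heralded efficiency within a gate for all protocols at once. We then show that the cascade of Refs.~\cite{Uphoff,Source} reaches the bound when its drive is shaped and its herald photon passes a fixed interferometer. Finally, we obtain the exact dark-count limit of the link. The work is theoretical, and all predicted numbers are evaluations of closed formulas.

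We consider an atom at a fixed position in a ``qubit cavity'' with two degenerate polarization modes $a_q$, $q=R,L$. Each mode couples with strength $g$ to a dipole operator $\sigma_q$. The same operator radiates into free space, with jump operator $\sqrt{2\gamma}\,\sigma_q$. The cavity field decays at rate $\kappa$, of which $\kappa_f$ goes into the fiber, so that $\kappa_f/\kappa$ includes out-coupling and mode matching. We define
\begin{equation}
P=\frac{g^2}{\kappa\gamma},\quad
\eta_0=\frac{\kappa_f}{\kappa}\,\frac{P}{1+P},\quad
\Lambda=\kappa\sqrt{1+P}.
\end{equation}
Since $\gamma$ refers only to the dipole component that the cavity sees, the Purcell ratio $P$ depends on geometry and finesse but not on branching ratios.

The rest of the node is arbitrary and may contain further atomic levels, lasers, cavities, detectors and feedback. A herald is any outcome of a measurement on the atom and these auxiliary systems. We assume that the qubit cavity is static, and that only vacuum enters it and the free-space modes of $\sigma_q$. Photons that leave through these channels neither return nor contribute to the herald.

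Given a herald, let $N$ be the mean number of fiber photons inside a gate of duration $\tau$, whose position may depend on the herald. Let $\mathcal F$ be the fidelity of the atom-photon state, as reconstructed from photon counts in this gate, with
\begin{equation}
|\Psi\rangle=\frac{1}{\sqrt2}\bigl(|R,\downarrow\rangle+|L,\uparrow\rangle\bigr).
\label{eq:bell}
\end{equation}
For a single-photon source, $N$ is the heralded in-fiber efficiency within the gate. Our first result, proven in Appendix~A, is that every protocol obeys
\begin{equation}
N(2\mathcal F-1)\le\eta(\tau)\equiv\eta_0\sin^2\theta,\qquad
\theta\tan\theta=\frac{\Lambda\tau}{2},
\label{eq:main}
\end{equation}
with $0<\theta<\pi/2$. If at most one photon is emitted on the qubit transition, then $N\le\eta(\tau)$ whatever the fidelity.

The reason is that one dipole feeds both the fiber and the loss channels. A herald can select the time dependence $s(t)$ of this dipole, but not how the resulting light is shared. The photon in the fiber has a waveform $x(t)$ with $\dot x+\kappa x\propto s$, and it is found in the gate with probability
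\begin{equation}
\eta[x]=\eta_0\,\frac{\Lambda^2\int_{\rm gate}|x|^2\,dt}{\int\bigl(|\dot x|^2+\Lambda^2|x|^2\bigr)dt}.
\label{eq:rayleigh}
\end{equation}
For the gate $|t|\le\tau/2$ the maximum is attained by
\begin{equation}
x_*(t)=\begin{cases}\cos(2\theta t/\tau),&|t|\le\tau/2,\\
\cos\theta\;e^{-\Lambda(|t|-\tau/2)},&|t|>\tau/2.\end{cases}
\label{eq:opt}
\end{equation}
This photon decays at the rate $\Lambda$, which exceeds $\kappa$. After the gate the dipole has the opposite sign and cancels the field left in the cavity. The cancellation causes extra free-space scattering, which a large $P$ can afford.

For long gates $\eta(\tau)$ tends to $\eta_0$. This has the form of the unheralded limit \cite{Gorshkov,Goto}, with the partial rate $\gamma$ in place of the total one. At short times heralding makes a much larger difference, because the atomic lifetime does not appear in Eq.~\eqref{eq:main}.

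In order to reach the bound, we use the level scheme of Refs.~\cite{Uphoff,Source}. A drive $\Omega(t)$ couples the initial state $|i\rangle$ to an upper state $|e\rangle$. Emission of an $R$ or $L$ photon leads to $|m_\downarrow\rangle$ or $|m_\uparrow\rangle$. Emission of a $\pi$ photon into the herald cavity then leads to $|\!\downarrow\rangle$ or $|\!\uparrow\rangle$. We keep the decay of all excited states and of both cavities, as well as reabsorption of both photons. We assume that other decay paths give no herald and that a decayed atom is not excited again.

A herald click at time $t_h$ selects the dipole amplitude
\begin{equation}
s(t)=c_e(t)\,G(t_h-t).
\label{eq:s}
\end{equation}
Here $c_e$ is the amplitude of $|e\rangle$, and $G$ is the waveform of the herald photon emitted from $|m_{\downarrow,\uparrow}\rangle$. It is a difference of two exponentials with rates $\mu_1$ and $\mu_2$. An unbalanced interferometer with delay $\delta$ in the herald arm cancels the second one. For a photon $x$ that ends at time $t_1$, we choose the drive such that
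\begin{equation}
c_e(t)=\epsilon\,\bigl[\dot x(t)+\kappa x(t)\bigr]\,e^{\mu_1(t_1-t)},
\label{eq:ce}
\end{equation}
and accept all clicks after $t_1+\delta$. The click time then drops out of Eq.~\eqref{eq:s}, apart from a constant factor. Inverting for the drive follows the method of Ref.~\cite{Vasilev}. Related shaping has been applied to free-space emission \cite{Thomas} and, through the herald photon, to atomic ensembles \cite{Srivathsan}.

Our second result, proven in Appendix~B, holds for any cavity parameters and any waveform $x$ of finite duration and bounded second derivative. For small enough $\epsilon>0$ there is a bounded drive that produces Eq.~\eqref{eq:ce}. Every accepted click then heralds exactly the state \eqref{eq:bell}, with the same pure waveform $x$ and with $N=\eta[x]$. Such waveforms approximate $x_*$, so Eq.~\eqref{eq:main} is sharp for every $\tau$. The heralded photons are also identical, whereas the unshaped cascade has a calculated two-photon interference visibility of $0.08$ \cite{Pairs}.

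We now turn to the noise-limited link. Let $T$ be its transmission, including detection efficiency, and let each of the two polarization detectors have dark-count rate $r$. What matters is the photon flux in the gate, whose optimum is
\begin{equation}
\Phi(\tau)=\frac{\eta(\tau)}{\tau}=\Phi_0\,\frac{\sin2\theta}{2\theta},\qquad
\Phi_0=\frac{\kappa_fP}{2\sqrt{1+P}}.
\label{eq:flux}
\end{equation}
Our third result, proven in Appendix~C, is that a measured fidelity above $1/2$ satisfies
\begin{equation}
\mathcal F_{\rm obs}\le\frac{T\Phi(\tau)+r/2}{T\Phi(\tau)+2r},
\label{eq:fobs}
\end{equation}
and that the shaped cascade approaches equality. Moreover, some protocol makes the reconstructed state entangled if and only if
\begin{equation}
T>r/\Phi_0 .
\label{eq:range}
\end{equation}
Emitting several photons does not lower this threshold.

\begin{table}[t]
\caption{\label{tab}Optimal performance for the qubit cavity of Ref.~\cite{Pairs}. $P$ is the Purcell ratio with the existing mirrors. In the last two rows the out-coupler is changed to maximize $\eta_0$ as in Ref.~\cite{Goto}. The gain compares $\Phi_0$ with $0.68/(40\,\mathrm{ns})$.}
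\begin{ruledtabular}
\begin{tabular}{lcccccc}
Mirrors&$P$&$\eta_0$&$\eta(10\,\mathrm{ns})$&$\eta(2\,\mathrm{ns})$&$\Phi_0$ (ns$^{-1}$)&Gain\\
\hline
existing&11&0.68&0.60&0.30&0.22&11\,dB\\
existing&43&0.73&0.69&0.47&0.45&14\,dB\\
changed&11&0.71&0.66&0.38&0.32&13\,dB\\
changed&43&0.82&0.80&0.66&0.94&17\,dB
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} applies these results to the published parameters of the crossed-cavity apparatus \cite{Pairs} (Appendix~D). We use two Purcell ratios. The value $P=11$ is the smallest that allows the measured $68\%$, and $P=43$ belongs to an ideally placed atom. No herald can therefore lift the long-gate efficiency of this cavity above $73\%$.

The timing leaves much more room. The 40\,ns gate of Ref.~\cite{Source} has a flux of at most $0.017\,\mathrm{ns}^{-1}$, and $\Phi_0$ is 13 to 27 times larger. At constant fidelity this corresponds to 56 to 71\,km of additional fiber with a loss of 0.2\,dB/km. Narrowing the gate around the unshaped photon would give only about $0.05\,\mathrm{ns}^{-1}$.

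Simple pulses come close to the optimum. For $P=11$, a $\cos^2$ waveform of 8\,ns total length gives $N=0.28$ in a 2\,ns gate, which is eight times the flux of Ref.~\cite{Source}. At the noise level where that experiment measured a fidelity of $75\%$, its noise model then predicts $85\%$, compared with $87\%$ without noise.

The price is paid in herald probability $p_h$, which is about $2\times10^{-4}$ per pulse in this example. Part of this cost is unavoidable. For a gate fixed in advance, every protocol with this level scheme has $p_hN/\tau\le4\kappa_fg^2/\kappa^2$ (Appendix~B). This limit on unheralded emission is $0.005\,\mathrm{ns}^{-1}$, or $\Phi_0/45$ for $P=11$. The cost is local, however, since the sender can retry without waiting for the receiver. The pulse also returns the undecayed amplitude to $|i\rangle$, so it can be repeated without optical pumping until the atom scatters.

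Equation~\eqref{eq:rayleigh} also gives a design rule that needs no shaping. Suppose that $c_e$ varies slowly and that a fast herald cavity gives $G\propto e^{-\mu t}$. The peak flux is then largest for $\mu=\Lambda$, where it equals $4\kappa\Lambda\Phi_0/(\kappa+\Lambda)^2$. For $P=11$ this is $0.70\,\Phi_0$, and $37\%$ of all decays of $|e\rangle$ still lead to the states that emit the herald (Appendix~D). The required lower-state lifetime of 0.8\,ns is within a factor of two of that in Ref.~\cite{Huang}.

In conclusion, we have found the exact trade-off between the efficiency and the timing of heralded atom-photon entanglement, a protocol that reaches it, and the resulting dark-count limit. A herald cannot remove the losses of the cavity, but it can remove the atomic lifetime as a limit on the photon duration. Our unit fidelity is a property of the model. It does not address the atomic decoherence during readout that limits the measured fidelity of Ref.~\cite{Source}. The optimal bandwidths are also comparable to hyperfine splittings, and Appendix~E gives a condition under which the construction survives them.

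We expect the scheme to be most useful on the stronger telecom transitions of rubidium \cite{Uphoff,Huang}, because for a given cavity and pulse $p_h$ grows in proportion to $\gamma$. To exceed Eq.~\eqref{eq:main}, a source has to leave our assumptions, for example by placing time-dependent optics in the path of the qubit photon.

\section{Appendix A: Upper bound for all heralds}

Let $A$ denote the atom together with all auxiliary systems, including measurement records and the reservoirs of other decay channels. The Hamiltonian is $H_A(t)+g\sum_q(a_q^\dagger\sigma_q+\mathrm{H.c.})$ in the frame of the cavity resonance, with arbitrary $H_A(t)$ and bounded $\sigma_q$. Let $b$, $c$ and $d$ be the fiber, cavity-loss and free-space fields, and put $\kappa_l=\kappa-\kappa_f$. For each polarization, input-output theory \cite{Gardiner} gives
\begin{align}
\dot a&=-\kappa a-ig\sigma-\sqrt{2\kappa_f}\,b_{\rm in}-\sqrt{2\kappa_l}\,c_{\rm in},\nonumber\\
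b_{\rm out}&=b_{\rm in}+\sqrt{2\kappa_f}\,a,\qquad
c_{\rm out}=c_{\rm in}+\sqrt{2\kappa_l}\,a,\nonumber\\
d_{\rm out}&=d_{\rm in}+\sqrt{2\gamma}\,\sigma .
\label{eq:io}
\end{align}
The cavity is empty at $t=0$. We examine the state at a time $t_f$ after the herald and the gate.

The first step is to find the modes that can contain photons. Define
\begin{equation}
(Ks)(t)=-ig\int_0^te^{-\kappa(t-t')}s(t')\,dt'.
\end{equation}
We integrate the first line of Eq.~\eqref{eq:io} and eliminate $\sigma$ with the last. This shows that each of
\begin{gather}
b_{\rm out}(t)-\sqrt{\kappa_f/\gamma}\,(Kd_{\rm out})(t),\nonumber\\
c_{\rm out}(t)-\sqrt{\kappa_l/\gamma}\,(Kd_{\rm out})(t),\nonumber\\
a(t_f)-(Kd_{\rm out})(t_f)/\sqrt{2\gamma}
\end{gather}
is a linear combination of $a(0)$ and the input annihilation operators, for all $t\le t_f$. These operators therefore annihilate the state, and the modes they define are empty. All photons occupy the orthogonal complement $\mathcal B$ of those modes. It consists of the one-photon amplitudes whose components in $b$, $c$, $a$ and $d$ are
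\begin{equation}
\bigl(\sqrt{2\kappa_f}\,x,\;\sqrt{2\kappa_l}\,x,\;x(t_f),\;\sqrt{2\gamma}\,s\bigr),\quad x=Ks,
\label{eq:bright}
\end{equation}
with $s\in L^2[0,t_f]$. A herald, or any operation that extracts a qubit from $A$, acts on $A$ alone and preserves this property.

The second step is to bound the weight of such a mode in the gate. Extend $s$ by zero outside $[0,t_f]$, so that $|x(t_f)|^2=2\kappa\int_{t_f}^\infty|x|^2dt$. We have $s=i(\dot x+\kappa x)/g$, and $x$ vanishes at both ends. The squared norm of Eq.~\eqref{eq:bright} is thus
\begin{equation}
2\gamma\|s\|^2+2\kappa\|x\|^2=\frac{2\gamma}{g^2}\bigl(\|\dot x\|^2+\Lambda^2\|x\|^2\bigr).
\label{eq:norm}
\end{equation}
Its part in the gated fiber is $2\kappa_f\int_{\rm gate}|x|^2dt$. Since $\kappa_fg^2/\gamma=\eta_0\Lambda^2$, the ratio is Eq.~\eqref{eq:rayleigh}.

Now center $x_*$ on the gate and put $\omega=2\theta/\tau$. The function $x_*$ is positive, and it is continuously differentiable because $\omega\tan\theta=\Lambda$. The ratio $\ddot x_*/x_*$ equals $-\omega^2$ inside the gate and $\Lambda^2$ outside. As for the ground state of a square well, integration by parts gives
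\begin{multline}
\|\dot x\|^2+\Lambda^2\|x\|^2-(\Lambda^2+\omega^2)\int_{\rm gate}|x|^2dt\\
=\int\Bigl|\dot x-\frac{\dot x_*}{x_*}x\Bigr|^2dt\ge0 .
\end{multline}
Hence $\eta[x]\le\eta_0\Lambda^2/(\Lambda^2+\omega^2)=\eta_0\sin^2\theta$, with equality for $x_*$. This proves $N\le\eta(\tau)$ when at most one photon is emitted.

The third step admits any number of photons. With atomic qubit states $|j\rangle$, the counts in the gate determine the matrix
\begin{equation}
\varrho_{jq,j'q'}=\int_{\rm gate}\bigl\langle|j'\rangle\langle j|\otimes b_{q'}^\dagger(t)\,b_q(t)\bigr\rangle\,dt ,
\end{equation}
where $b$ is the outgoing field. By definition $N=\mathrm{Tr}\,\varrho$ and $N\mathcal F=\langle\Psi|\varrho|\Psi\rangle$.

The projector onto the gated fiber, compressed to $\mathcal B$, is compact. Its eigenvalues lie in $[0,\eta(\tau)]$ by the second step. In its eigenbasis, $N(2\mathcal F-1)$ is the expectation value of an operator that conserves the photon number of each temporal mode. For fixed numbers this operator is
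\begin{equation}
W=\sum_k\lambda_kw_k,\qquad w_k=2|\Psi\rangle\langle\Psi|_k-1 .
\end{equation}
Here $k$ labels the photons, $\lambda_k$ is the eigenvalue of the mode of photon $k$, and $w_k$ acts on its polarization and the atomic qubit.

A rotation of the atomic qubit turns $|\Psi\rangle$ into the singlet, so that $w_k=-\frac12-2\,\mathbf S_A\cdot\mathbf S_k$. Any $n$ photons have total spin $S\le n/2$, and addition of angular momenta bounds the sum of their $w_k$ by $-n/2+S+1\le1$. Therefore
\begin{equation}
W=\int_0^{\eta(\tau)}d\lambda\sum_{k:\,\lambda_k>\lambda}w_k\le\eta(\tau),
\end{equation}
which is Eq.~\eqref{eq:main}. This last step is the known monogamy bound for a weighted spin star \cite{Anshu}. The proof applies equally to any other maximally entangled target state.

\section{Appendix B: Pulses that reach the bound}

In the cascade, $\sigma_R=|m_\downarrow\rangle\langle e|$ and $\sigma_L=|m_\uparrow\rangle\langle e|$. Let $\gamma_e$ and $\gamma_m$ be the total free-space amplitude decay rates of the upper and intermediate states. The herald cavity has coupling $g_h$, field decay rate $\kappa_h$ and collection efficiency $\beta_0$. Let $c_1$ be the amplitude of the symmetric state with the atom in $|m\rangle$ and one photon in the qubit cavity. Let $c_2$ be the corresponding amplitude with the atom in the ground state and one photon in each cavity. On resonance, and before any quantum jump,
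\begin{align}
\dot c_i&=-i\Omega^*c_e,\nonumber\\
\dot c_e&=-\gamma_ec_e-i\Omega c_i-i\sqrt2\,g\,c_1,\nonumber\\
\dot c_1&=-(\kappa+\gamma_m)c_1-i\sqrt2\,g\,c_e-ig_hc_2,\nonumber\\
\dot c_2&=-(\kappa+\kappa_h)c_2-ig_hc_1 .
\label{eq:cascade}
\end{align}

We prescribe $c_e$ by Eq.~\eqref{eq:ce}. The last two lines then determine $c_1$ and $c_2$, starting from zero. The second line determines
\begin{equation}
J\equiv\Omega c_i=i\bigl(\dot c_e+\gamma_ec_e+i\sqrt2\,g\,c_1\bigr).
\end{equation}
The first line becomes $\dot c_i=-iJ^*c_e/c_i^*$ with $c_i=1$ initially, and the drive is $\Omega=J/c_i$. It remains to show that $c_i$ stays away from zero.

Equations~\eqref{eq:cascade} give $|c_i|^2=1-|c_e|^2-2\gamma_e\int^t|c_e|^2dt'-Q$, where
\begin{equation}
Q=2\,\mathrm{Re}\int^t\bigl(-i\sqrt2\,g\,c_ec_1^*\bigr)dt'\ge2\kappa\int^t|c_1|^2dt'.
\end{equation}
The inequality follows from the last two lines of Eq.~\eqref{eq:cascade}. Together with the Cauchy--Schwarz inequality it gives $Q\le4g^2\|c_e\|^2/\kappa$. A bounded drive therefore exists whenever
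\begin{equation}
\max_t|c_e|^2+\bigl(2\gamma_e+4g^2/\kappa\bigr)\|c_e\|^2<1,
\label{eq:adm}
\end{equation}
which holds for small $\epsilon$. After $t_1$ the drive has a decaying tail that cancels reabsorption.

Next we compute the heralded state. An atom placed in $|m\rangle$ with both cavities empty emits the herald waveform
\begin{equation}
G(t)=-ig_h\sqrt{2\kappa_h\beta_0}\;\frac{e^{-\mu_1t}-e^{-\mu_2t}}{\mu_2-\mu_1},\quad t\ge0,
\end{equation}
where $\mu_{1,2}$ solve $(\mu-\gamma_m)(\mu-\kappa_h)+g_h^2=0$. A double root is treated as a limit. The amplitude for a free-space photon of polarization $q$ at time $t$ and a herald at $t_h$ is $\sqrt{2\gamma}\,c_e(t)G(t_h-t)$. By Eq.~\eqref{eq:bright} this component fixes the entire one-photon state, including the effects of reabsorption. This proves Eq.~\eqref{eq:s}.

A Mach--Zehnder interferometer with delay $\delta$ and two equal beam splitters of suitable ratio replaces $G$ by
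\begin{equation}
\tilde G(t)=\frac{G(t)-e^{-\mu_2\delta}G(t-\delta)}{1+|e^{-\mu_2\delta}|}.
\end{equation}
We choose $\delta$ with $G(\delta)\ne0$. Substitution shows that $\tilde G(t)=\tilde G(\delta)e^{-\mu_1(t-\delta)}$ for $t\ge\delta$. For every click with $t_h\ge t_1+\delta$ we thus have
\begin{equation}
s(t)=\epsilon\,\tilde G(\delta)\,e^{-\mu_1(t_h-t_1-\delta)}\,\bigl[\dot x(t)+\kappa x(t)\bigr].
\end{equation}
Hence $Ks\propto x$. The amplitude is the same for $|R,\downarrow\rangle$ and $|L,\uparrow\rangle$, so $\mathcal F=1$ and $N=\eta[x]$.

Using Eq.~\eqref{eq:norm}, summing over both polarizations and integrating over $t_h$ gives
\begin{equation}
p_h=4\gamma\epsilon^2\beta_h\bigl(\|\dot x\|^2+\Lambda^2\|x\|^2\bigr),\quad
\beta_h=\frac{|\tilde G(\delta)|^2}{2\,\mathrm{Re}\,\mu_1}.
\label{eq:ph}
\end{equation}
Smooth functions of compact support are dense in the norm \eqref{eq:norm}, and $\eta[x]$ is continuous in it. So $N$ can be made arbitrarily close to $\eta[x_*]=\eta(\tau)$ with $p_h>0$.

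Finally, consider the unconditioned emission. Acting on the state, $a_q(t)$ equals $(K\sigma_q)(t)$. Since $\|\sigma_q\|=1$ in this level scheme, $\langle a_q^\dagger a_q\rangle\le g^2/\kappa^2$. The fiber flux is therefore at most $4\kappa_fg^2/\kappa^2$, which bounds $p_hN/\tau$ for a fixed gate.

\section{Appendix C: Entanglement in the presence of dark counts}

We count every click in the gate and neglect dead time and jitter. With $\rho_A$ the heralded state of the atomic qubit, the receiver reconstructs
\begin{equation}
\varrho_{\rm obs}=T\varrho+r\tau\,\rho_A\otimes\mathbb I ,
\end{equation}
up to normalization. For $\rho_A=\mathbb I/2$ this is the white-noise model of Ref.~\cite{Source}. Writing $Y=N(2\mathcal F-1)$, we find
\begin{equation}
2\mathcal F_{\rm obs}-1=\frac{TY-r\tau}{TN+2r\tau}.
\end{equation}
If this is positive, replacing $N$ by $Y\le N$ cannot decrease it. The resulting expression increases with $Y$, and $Y\le\eta(\tau)$ gives Eq.~\eqref{eq:fobs}. The protocol of Appendix~B has $Y=N$ arbitrarily close to $\eta(\tau)$. Because $\Phi(\tau)\to\Phi_0$ as $\tau\to0$, it gives $\mathcal F_{\rm obs}>1/2$, and hence entanglement, whenever $T\Phi_0>r$.

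For the converse, write an arbitrary two-qubit vector, up to normalization, as $|\chi\rangle=(V^\dagger\otimes\mathbb I)(|00\rangle+|11\rangle)$ with $\|V\|\le1$. Let $\Gamma$ denote partial transposition of the photon, and let $|\psi^-\rangle$ be the singlet. Then
\begin{equation}
\langle\chi|\varrho^\Gamma|\chi\rangle=\mathrm{Tr}\bigl[V\varrho V^\dagger\,(1-2|\psi^-\rangle\langle\psi^-|)\bigr].
\end{equation}
Applying the filter $V$ to the atom is just another herald. It succeeds with probability $p=\mathrm{Tr}(V\rho_AV^\dagger)=\langle\chi|\rho_A\otimes\mathbb I|\chi\rangle$. Equation~\eqref{eq:main} bounds the trace from below by $-p\,\eta(\tau)$, so
\begin{equation}
\varrho^\Gamma+\eta(\tau)\,\rho_A\otimes\mathbb I\ge0 .
\end{equation}
If $T\Phi_0\le r$, then $T\eta(\tau)\le r\tau$ and $\varrho_{\rm obs}^\Gamma\ge0$. A two-qubit state with positive partial transpose is separable \cite{Horodecki}, which completes the proof of Eq.~\eqref{eq:range}. The argument applies to every part of the gate separately, so weighting the counts by arrival time does not help.

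\section{Appendix D: Parameter values}

Reference~\cite{Pairs} gives $\kappa=2\pi\times30$\,MHz, mode matching $0.94$ and out-coupling $0.79$ for the qubit cavity. We assume that these values apply to Ref.~\cite{Source}. Then $\kappa_f/\kappa=0.743$, and $\eta_0\ge0.68$ requires $P\gtrsim11$. The lower end of the error bar, $0.65$, would require $P\gtrsim7$. For an atom at an antinode, $P=24F_c/(\pi k^2w^2)$ \cite{Tanji}. The finesse $F_c=14600$, the waist $w=6.3\,\mu$m and the wavelength 776\,nm give $P=43$. The two ratios correspond to $\Lambda=0.653$ and $1.25\,\mathrm{ns}^{-1}$.

For the changed mirrors we keep the mode matching, $g^2/\gamma$ and the internal loss rate $\kappa_i=2\pi\times6.3$\,MHz. Then $\eta_0$ is largest at $\kappa=\kappa_i[1+\sqrt{1+g^2/(\gamma\kappa_i)}]$.

The other published rates are $(\sqrt2g,\gamma_e)=2\pi\times(4,0.33)$\,MHz and $(g_h,\kappa_h,\gamma_m)=2\pi\times(21.9,60,3)$\,MHz, where $\sqrt2g$ is the total coupling of the upper state. The in-fiber collection of the herald is $\beta_0=0.69$. These values give $\mu_1=0.083$ and $\mu_2=0.313\,\mathrm{ns}^{-1}$, and $\beta_h=0.18$ for $\delta=7$\,ns. For $P=11$ we have $\gamma=1.5\times10^{-4}\,\mathrm{ns}^{-1}$.

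The example in the main text is $x=\cos^2(\pi t/8\,\mathrm{ns})$ for $|t|\le4$\,ns. It has $\|x\|^2=3$\,ns and $\|\dot x\|^2=0.617\,\mathrm{ns}^{-1}$, and a weight of $1.81$\,ns in the central 2\,ns gate. Equation~\eqref{eq:rayleigh} gives $N=0.277$. With $\epsilon=0.9$\,ns we have $|c_e|<0.88$, so the left side of Eq.~\eqref{eq:adm} is below $0.85$. Equation~\eqref{eq:ph} gives $p_h=1.7\times10^{-4}$.

A fidelity of $0.75$ with a noiseless value of $0.87$ corresponds to a noise-to-signal ratio of $0.24$. Dividing this ratio by eight gives a fidelity of $0.85$.

For the unshaped cascade we approximate $c_e$ as constant and set $t_h=0$. Then $x\propto e^{\mu_1t}/(\kappa+\mu_1)-e^{\mu_2t}/(\kappa+\mu_2)$ for $t<0$, continued by $e^{-\kappa t}$ for $t>0$. This gives $\max|x|^2/\|x\|^2=1/(13.4\,\mathrm{ns})$ and a peak flux of about $0.05\,\mathrm{ns}^{-1}$.

For a single exponential $G\propto e^{-\mu t}$, the waveform is $e^{\mu t}$ for $t<0$ and $e^{-\kappa t}$ for $t>0$. Its peak flux is
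\begin{equation}
\frac{2\eta_0\Lambda^2}{\mu+\Lambda^2/\mu+\kappa+\Lambda^2/\kappa},
\end{equation}
which is largest at $\mu=\Lambda$. In the same approximation the cavity adds $2\gamma P'$ to the amplitude decay rate of $|e\rangle$, with $P'=\kappa P/(\kappa+\mu)$. The fraction of decays that reach $|m_{\downarrow,\uparrow}\rangle$ is then $2\gamma(1+P')/(\gamma_e+2\gamma P')=0.37$.

\section{Appendix E: Hyperfine structure}

The upper bound already includes all hyperfine levels. For the construction, consider $^{87}$Rb with $|i\rangle=|F=1,m_F=0\rangle$, a $\pi$-polarized drive, and a $\pi$ herald mode resonant with decays to $F=2$. We neglect Zeeman and light shifts, the detuned herald mode, re-excitation, and delayed heralds through other fine-structure levels.

The dynamics is then invariant under rotations about the quantization axis and under reflection in a plane containing it. The two $\sigma$ branches thus have the same waveform up to a fixed sign, and the heralded state remains a Bell state. A $\pi$ photon on the upper transition followed by a herald would lead to $|F=2,m_F=0\rangle$. This state and $|i\rangle$ have opposite reflection parity, so that false herald is forbidden.

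Collect the no-jump amplitudes other than $c_i$ in a vector $v$. The drive couples $|i\rangle$ to a fixed vector $e_0$, so $\dot v=-Mv-iJe_0$ with a constant matrix $M$ and $J=\Omega c_i$. A click at $t_h$ selects $s(t)=(t_h-t)\,\ell(t)v(t)$, where $\ell$ is a smooth row vector. The prefactor appears because the herald cavity starts empty.

Suppose that $\ell(t)e_0\ne0$ for $0\le t\le t_h$. For a smooth target $s$ supported inside this interval, put $y=s/(t_h-t)$ and
\begin{equation}
J=i\,\frac{\dot y-(\dot\ell-\ell M)v}{\ell e_0}.
\end{equation}
This gives a linear equation for $v$ whose solution obeys $\ell v=y$. For a small target amplitude, $c_i$ and $\Omega$ follow as in Appendix~B. The waveform is exact for a click at $t_h$, and by continuity arbitrarily accurate in a short window around it. Equation~\eqref{eq:main} therefore remains sharp under the stated condition on $\ell e_0$. We have not checked this condition for the specific parameters of Ref.~\cite{Source}.

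\end{document}
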